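\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\MS}{\textsc{Max $(w,\Phi)$-Subgraph}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ssi}{\subseteq_i}
\newcommand{\NP}{\textsf{NP}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Thr}{Thr}

\title{Feedback Vertex Set and Even Cycle Transversal for $H$-Free Graphs:\\ Forbidding Many Copies of $P_6$}
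\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $s\geq 1$, \textsc{Feedback Vertex Set} and \textsc{Even Cycle Transversal} are polynomial-time solvable for $sP_6$-free graphs. This extends the results for $sP_3$-free and $(sP_1+P_5)$-free graphs [Paesani et al., SIDMA 2022] and for $P_6$-free graphs [Chudnovsky et al., SODA 2024]. It settles both problems on $H$-free graphs unless $H$ is a linear forest containing $P_7$. For an arbitrary linear forest $H$, we solve both problems in time $n^{O(\log n)}$ on $H$-free graphs, and in polynomial time if any fixed split graph, for instance a clique, is forbidden as well. All these results hold for finding a maximum-weight induced subgraph of bounded treewidth with a given $\mathsf{CMSO}_2$ property, and they appear to be new even for \textsc{Max Weight Independent Set}. We also obtain a polynomial-time algorithm for \textsc{Odd Cycle Transversal} on $sP_4$-free graphs, which completes the dichotomy for this problem on $H$-free graphs.
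\end{abstract}

\section{Introduction}

The problems \textsc{Feedback Vertex Set}, \textsc{Even Cycle Transversal} and \textsc{Odd Cycle Transversal} ask for a smallest set of vertices that meets all cycles, all even cycles and all odd cycles of a graph, respectively. We study them for \emph{$H$-free} graphs, the graphs with no induced subgraph isomorphic to a fixed graph $H$.

We write $P_t$ for the $t$-vertex path, $G_1+G_2$ for a disjoint union, $sG$ for the disjoint union of $s$ copies of $G$, and $H\ssi G$ for the induced subgraph relation. A \emph{linear forest} is a disjoint union of paths. A \emph{split graph} is a graph whose vertices can be partitioned into a clique and an independent set.

\subsection{Known Results}

All three problems are \NP-complete on $H$-free graphs unless $H$ is a linear forest; see~\cite{CHJMP,PPR}. Paesani, Paulusma and Rz\k{a}\.zewski~\cite{PPR} gave polynomial-time algorithms for the first two when $H=sP_3$ or $H=sP_1+P_5$. Their main theorems concern the more general problem \textsc{Max $\cC$-Block Graph}, which asks for a maximum-weight induced subgraph with all blocks in a fixed finite class $\cC$. They singled out $H=P_2+P_4$ and $H=P_6$ as the smallest open cases.

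Chudnovsky et al.~\cite{CMPPR} solved the case $H=P_6$, generalizing the result of~\cite{ACPRS} for $P_5$. Polynomial-time algorithms are also known for $P_7$-free graphs of bounded clique number~\cite{CCKPR}. Hajebi and Spirkl~\cite{HS} showed that $P_t$-free graphs with no large induced biclique have bounded tree-independence number, which gives another tractable case. For general $P_t$-free graphs, polynomial-time algorithms are conjectured to exist (see~\cite{CCKPR}), but only quasipolynomial ones are known~\cite{GL,GLPPR}. The best bound we are aware of is $n^{O(\log^2 n)}$, even for \textsc{Max Weight Independent Set}~\cite{PPRz}.

Disconnected graphs $H$ pose a difficulty of their own. For \textsc{Max Weight Independent Set}, the known general reductions from $H$ to its components take quasipolynomial time~\cite{GL,GLMN}. Galby et al.~\cite{GLMN} used their reduction to solve \textsc{Odd Cycle Transversal} on $sP_4$-free graphs in time $n^{O(\log n)}$. That problem is polynomial-time solvable for $H=sP_1+P_5$~\cite{HSSW} and \NP-complete for $H=P_6$ and $H=P_2+P_5$~\cite{DFJPPR}.

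\subsection{New Polynomial-Time Results}

Fix an integer $w\geq 0$ and a sentence $\Phi$ of counting monadic second-order logic, $\mathsf{CMSO}_2$ (see~\cite{CE}).

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\MS\\[2pt]
\textit{Instance:} a graph $G=(V,E)$ with positive rational vertex weights.\\
\textit{Objective:} find a maximum-weight set $F\subseteq V$ such that $G[F]$ has treewidth at most $w$ and satisfies $\Phi$, or report that no such set exists.
\end{minipage}}
\end{center}

\noindent
Special cases are \textsc{Max Weight Independent Set}, \textsc{Max $\cC$-Block Graph} for finite $\cC$ and, after complementing the solution, \textsc{Feedback Vertex Set} and \textsc{Even Cycle Transversal}. Our main results are the following.

\begin{theorem}\label{t-main}
For every $s\geq 1$ and all $w$ and $\Phi$, \MS\ is polynomial-time solvable for $sP_6$-free graphs.
\end{theorem}

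\begin{theorem}\label{t-long}
For every linear forest $H$ and all $w$ and $\Phi$, \MS\ is solvable
\begin{enumerate}
\item[(a)] in polynomial time for $(H,J)$-free graphs, for every fixed split graph $J$, and
\item[(b)] in time $n^{O(\log n)}$ for $n$-vertex $H$-free graphs.
\end{enumerate}
\end{theorem}

\noindent
Running times omit factors polynomial in the encoding length of the weights. Theorem~\ref{t-main} contains both main theorems of~\cite{PPR}. With $J$ a clique, Theorem~\ref{t-long}(a) extends tractability under bounded clique number from $P_7$ to all paths.

In Section~\ref{s-traps} we introduce \emph{traps}, families of separators that suffice for dynamic programming. In Section~\ref{s-main} we show that, within $P_t$-free graphs, traps for the components of $H$ yield traps for $H$. In Section~\ref{s-long} we construct traps from the minimax theorem and sampling.

\subsection{Implications}

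A linear forest is an induced subgraph of some $sP_6$ if and only if it does not contain $P_7$.

\begin{corollary}
\textsc{Feedback Vertex Set} and \textsc{Even Cycle Transversal} are polynomial-time solvable on $H$-free graphs for every linear forest $H$ that does not contain $P_7$.
\end{corollary}

\noindent
In Section~\ref{s-oct} we combine the proof of Theorem~\ref{t-main} with an argument from~\cite{GLMN} to obtain the next result. Table~\ref{tab} gives a summary.

\begin{corollary}\label{c-oct}
\textsc{Odd Cycle Transversal} on $H$-free graphs is polynomial-time solvable if $H\ssi sP_4$ or $H\ssi sP_1+P_5$ for some $s\geq 1$, and \NP-complete otherwise.
\end{corollary}

\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
 & polynomial-time & unresolved & \NP-complete\\
\hline
FVS & $H\ssi sP_6$ (new) & $P_7\ssi H$ & none known\\
ECT & $H\ssi sP_6$ (new) & $P_7\ssi H$ & none known\\
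OCT & $H\ssi sP_4$ (new), $H\ssi sP_1+P_5$ & none & $P_6\ssi H$ or $P_2+P_5\ssi H$\\
\hline
\end{tabular}
\caption{The three transversal problems on $H$-free graphs, for a linear forest $H$.}\label{tab}
\end{table}

\section{Traps in Graphs With No Long Induced Path}\label{s-traps}

Let $G=(V,E)$ be a graph; throughout, $t\geq 3$. We write $N(X)$ and $N[X]$ for the open and closed neighbourhood of $X\subseteq V$. Sets $X$ and $Y$ \emph{touch} if $X\cap N[Y]\neq\emptyset$; we use the same word for vertices and tuples of vertices. The \emph{components of $X$} are the vertex sets of the components of $G[X]$. The next lemma is a form of the blob graph property of~\cite{GLPPR,PPR}.

\begin{lemma}\label{l-chain}
Let $R_1,\dots,R_t$ be nonempty connected sets such that, for $i<j$, the sets $R_i$ and $R_j$ touch if and only if $j=i+1$. Then $G$ has an induced $P_t$.
\end{lemma}

\begin{proof}
Take a shortest path from $R_1$ to $R_t$ inside $R_1\cup\dots\cup R_t$. Label each vertex with the index of a set containing it, using $1$ and $t$ for the ends. Consecutive labels differ by at most one, so the path has at least $t$ vertices.
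\end{proof}

A set $F\subseteq V$ is \emph{$d$-shallow} if $G[F]$ has treedepth at most $d$. That is, there is a rooted forest on $F$ in which each vertex has at most $d$ ancestors, itself included, and of any two adjacent vertices of $G[F]$ one is an ancestor of the other. Subsets of $F$ are then $d$-shallow too, $F$ is a union of $d$ independent sets, and $G[F]$ has no $K_{d,d}$ subgraph.

\begin{theorem}[\cite{GRS}]\label{t-grs}
For all $t$ and $r$ there is an $\ell$ such that every graph with a $P_\ell$ subgraph has an induced $P_t$ or a $K_{r,r}$ subgraph.
\end{theorem}

\noindent
Graphs of treewidth at most $w$ have no $K_{w+1,w+1}$ subgraph. Hence a depth-first search shows that, in a $P_t$-free graph, all feasible solutions of \MS\ are $d$-shallow for some $d=d(t,w)$.

Let $F\subseteq V$, let $k\geq 1$, and let $\cD$ be a family of subsets of $V$; we always assume that $\emptyset\in\cD$. Put $\cD_F=\{D\in\cD : |D\cap F|\leq k\}$, and call a set \emph{removable} if it is contained in a member of $\cD_F$. An \emph{escape} is a family $\cE$ of subsets of $V$ such that:
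\begin{enumerate}
\item[(E1)] $\cE$ is closed under supersets, and each of its members has more than $k$ vertices of $F$;
\item[(E2)] some component of $G$ belongs to $\cE$;
\item[(E3)] if $S$ and $S'$ are removable and $A\in\cE$ is a component of $V\sm S$, then some component of $A\sm S'$ belongs to $\cE$.
\end{enumerate}
Escapes are a relaxation of the havens of Seymour and Thomas~\cite{ST}. We say that $\cD$ is a \emph{$k$-trap for $F$} if no escape exists. This property is preserved when $\cD$ or $k$ grows. A graph class \emph{has small traps} if for every $d$ there are a constant $k$ and a polynomial-time algorithm that, given a graph from the class, computes one family that is a $k$-trap for all $d$-shallow sets.

The proof of the next lemma uses consistent tie-breaking, as in~\cite{ACPRS,CMPPR}.

\begin{lemma}\label{l-dp}
Fix $w$, $\Phi$ and $k$. Given a weighted graph $G$ and a family $\cD$ that is a $k$-trap for every feasible solution, \MS\ can be solved in time polynomial in $n$ and $|\cD|$.
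\end{lemma}

\begin{proof}
Let $V=\{v_1,\dots,v_n\}$. We compare sets $X$ by weight and break ties by $\sum_{v_i\in X}2^i$. The algorithm only outputs feasible sets, so assume that one exists and let $F$ be the best one.

Feasibility is expressible in $\mathsf{CMSO}_2$. We use the following standard facts~\cite{CE}. Graphs with an ordered boundary of at most $3k$ vertices fall into finitely many \emph{types}. If two graphs of the same type are glued along their boundaries to the same third graph, then both results are feasible or neither is. The type of a graph of treewidth at most $w$ can be computed in polynomial time.

Let $|Z|\leq 3k$. To \emph{prune} a list of subsets of $V\sm Z$, we discard each $X$ for which $G[X\cup Z]$ has treewidth above $w$. Then, for each type of $G[X\cup Z]$ with boundary $Z$, we keep only the best $X$. Suppose that the list consists of subsets of a set $B\subseteq V\sm Z$ with $F\cap N(B)\subseteq Z\subseteq F$. If $F\cap B$ is on the list, then it survives. Indeed, a better set $X$ of the same type would give a better feasible solution $(F\sm B)\cup X$.

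Let $\cA_j$ consist of $V$ and all components of the sets $V\sm(D_1\cup\dots\cup D_j)$ with $D_1,\dots,D_j\in\cD$. We maintain a family $\cP$, which initially consists of all sets of size at most $k$. In one \emph{round} we consider every $A\in\cA_2$, every $D\in\cD$, and every set $Z$ of at most $3k$ vertices outside $A\sm D$. Let $B_1,\dots,B_p$ be the components of $A\sm D$. We put $L_0=\{\emptyset\}$ and obtain $L_i$ by pruning
\[
\{X\cup(P\cap B_i) : X\in L_{i-1},\ P\in\cP\}.
\]
At the end of the round, all sets $X\cup Z$ with $X\in L_p$ are added to $\cP$. After $|\cA_3|+1$ rounds we return the best feasible member of $\cP$. Pruned lists have constant size, so the running time is as claimed.

Call a set $B$ \emph{known} if $P\cap B=F\cap B$ for some $P\in\cP$. There is a round in which no new member of $\cA_3$ becomes known; from now on, the word refers to the start of that round. We claim the following.
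\begin{itemize}
\item[$(*)$] Let $D_1,D_2,D\in\cD_F$, and let $A$ be $V$ or a component of $V\sm(D_1\cup D_2)$. If $A$ is unknown, then so is some component of $A\sm D$.
\end{itemize}
Otherwise, take $Z=F\cap(D_1\cup D_2\cup D)$. By induction $F\cap(B_1\cup\dots\cup B_i)\in L_i$ for every $i$, so $A$ becomes known in this round, a contradiction.

Suppose that $V$ is unknown. Let $\cE$ consist of the sets $X$ such that $X\sm D$ has an unknown component for every $D\in\cD_F$. Unknown sets have more than $k$ vertices of $F$ and are closed under supersets, so (E1) holds. By $(*)$, every unknown component of a set $V\sm(D_1\cup D_2)$ with $D_1,D_2\in\cD_F$ belongs to $\cE$. So $(*)$ with $A=V$ and $D=\emptyset$ gives (E2). For (E3), let $S\subseteq D_1\in\cD_F$ and $S'\subseteq D_2\in\cD_F$. The set $A\sm D_1$ has an unknown component $A_1$, which is a component of $V\sm D_1$. By $(*)$, $A_1\sm D_2$ has an unknown component. It belongs to $\cE$, and so does the component of $A\sm S'$ containing it. Thus $\cE$ is an escape, a contradiction. Hence $V$ is known, that is, $F\in\cP$.
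\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

Let $H$ be a graph with components $H_1,\dots,H_s$. We call a set $W\subseteq V$ \emph{simple} if $G[W]$ is $H_i$-free for some $i$. The main result of this section is the following.

\begin{theorem}\label{t-union}
Suppose that for each $i$ the class of $(P_t,H_i)$-free graphs has small traps. Then for every $d$ there are a constant $k$ and a polynomial-time algorithm that, given a $(P_t,H)$-free graph, computes a family $\cW$ of simple sets such that every $d$-shallow set $F$ satisfies $|F\sm W|\leq k$ for some $W\in\cW$. Moreover, the class of $(P_t,H)$-free graphs has small traps.
\end{theorem}

\noindent
For independent sets, families of this kind go back to Lozin and Mosca~\cite{LM}; see also~\cite{BM,GLMN}.

\subsection{A Boundary Case}

For $P_6$-free graphs we use the carver families of Chudnovsky et al.

\begin{theorem}[\cite{CMPPR}]\label{t-carver}
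For every $d$ there are a constant $k$ and a polynomial-time algorithm that, given a $P_6$-free graph $G$, computes a family $\cD$ with the following property. For every $d$-shallow set $F$ there are a tree decomposition $(T,\beta)$ of $G$ and sets $C_x\in\cD$, for $x\in V(T)$, such that
\begin{enumerate}
\item[(i)] $\beta(x)\cap F\subseteq C_x$ and $|C_x\cap F|\leq k$, and
\item[(ii)] each component of $G-C_x$ lies in $\beta(x)\cup\bigcup_{y\in T'}\beta(y)$ for some component $T'$ of $T-x$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l-p6}
The class of $P_6$-free graphs has small traps.
\end{lemma}

\begin{proof}
Take $\cD$ and $k$ from Theorem~\ref{t-carver}, and suppose that $\cE$ is an escape for a $d$-shallow set $F$. For an edge $xy$ of $T$, let $T_{xy}$ be the component of $T-x$ containing $y$, and let $V_{xy}$ be the union of $\beta(x)$ and the bags of $T_{xy}$. By (E2), (E3) and (ii), there is a pair $(x,y)$ such that $V\sm C_x$ has a component $A\in\cE$ inside $V_{xy}$. Choose it with $T_{xy}$ minimal.

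Let $A'\in\cE$ be a component of $A\sm C_y$. The component of $V\sm C_y$ containing $A'$ belongs to $\cE$ and lies in some $V_{yz}$, and minimality forces $z=x$. So $A'\subseteq V_{xy}\cap V_{yx}\subseteq\beta(x)\cup\beta(y)$. As $A'$ avoids $C_x\cup C_y$, it avoids $F$ by (i). This contradicts (E1).
\end{proof}

\subsection{Structural Lemmas}

In this subsection $G$ is $P_t$-free, $F$ is $d$-shallow, and all constants may depend on $t$ and $d$. A \emph{zigzag} of length $z$ consists of pairwise non-touching vertices $v_0,\dots,v_z\in V$ and vertices $x_1,\dots,x_z\in F$ such that $x_j$ touches $v_l$ if and only if $l\in\{j-1,j\}$.

\begin{lemma}\label{l-zigzag}
There is a constant $z$ such that no zigzag of length $z$ exists.
\end{lemma}

\begin{proof}
The $2z+1$ vertices of a zigzag are distinct and form a path $v_0x_1v_1\cdots x_zv_z$. In the subgraph they induce, each $v_l$ has degree at most $2$, so this subgraph contains no $K_{d+2,d+2}$. Apply Theorem~\ref{t-grs}.
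\end{proof}

We write $R(i)$ for the $i$th entry of a tuple $R\in V^h$. A sequence of such tuples is \emph{$F$-scattered} if, for each $i$, no vertex of $F$ touches the $i$th entries of two of its terms.

The next lemma is a multipartite relative of a theorem of Ding, Seymour and Winkler~\cite{DSW}, and its proof follows their plan of LP duality and sampling. We use the $\eps$-net theorem (see~\cite{Ma}): for all $z$ and $\gamma>0$ there is a $c'$ such that, in every finite set system of VC-dimension less than $z$, some $c'$ points meet all sets that contain at least a $\gamma$-fraction of the points.

\begin{lemma}\label{l-colour}
For all $h$ and $m$ there are constants $M$ and $c$ with the following property. Let $\cR_1,\dots,\cR_M\subseteq V^h$ be such that
\begin{enumerate}
\item[(i)] if $R\in\cR_a$ and $R'\in\cR_b$ with $a\neq b$, then $R(i)$ does not touch $R'(i)$ for any $i$, and
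\item[(ii)] for each $a$, no set of at most $c$ vertices of $F$ touches all tuples of $\cR_a$.
\end{enumerate}
Then there is an $F$-scattered sequence of $m$ tuples from $\cR_1\cup\dots\cup\cR_M$.
\end{lemma}

\begin{proof}
Take $z$ from Lemma~\ref{l-zigzag}. Choose $\eps>0$ with $2z^2\eps<(hm^2)^{-z}$ and put $\delta=\eps/(2h)$. Take $c'$ from the $\eps$-net theorem with $\gamma=\delta/2$ and put $c=hc'$. Choose $N\geq 3c'$ with $N^{c'}e^{-\delta^2(N-c')/8}\leq 1/2$, and put $M=\lceil 2/\eps\rceil+2h(z+1)N^z$.

Consider the $0/1$-matrix whose rows are the vertices of $F$ and the indices in $[M]$, and whose columns are the tuples. Entry $(x,R)$ is $1$ if $x$ touches $R$, and entry $(a,R)$ is $1$ if $R\in\cR_a$. By the minimax theorem, one of the following two cases occurs.

\medskip\noindent
\textbf{Case 1:} for some distribution on the tuples, each row is $1$ with probability at most $\eps$.

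Fix $i$. Call two tuples \emph{linked} if a vertex of $F$ touches both their $i$th entries, and fix one such \emph{witness} for each linked pair. Let $p$ be the probability that two independent tuples are linked. Draw $R_0,\dots,R_z$ independently. By the Blakley--Roy inequality for walks~\cite{BR}, all $z$ consecutive pairs are linked with probability at least $p^z$.

Whenever this happens, either two of the tuples come from the same family, or the witness of a consecutive pair touches one of the other $z-1$ tuples. Otherwise the $i$th entries and the witnesses would form a zigzag. A witness is independent of the other tuples, so
\[
p^z\leq\tbinom{z+1}{2}\eps+z(z-1)\eps\leq 2z^2\eps .
\]
Hence $p<1/(hm^2)$ for every $i$, and $m$ independent tuples are $F$-scattered with positive probability.

\medskip\noindent
\textbf{Case 2:} for some distribution on the rows, each column is $1$ with probability at least $\eps$.

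We show that this is impossible. Discard the at most $2/\eps$ indices of probability above $\eps/2$, and let $\nu$ be the distribution conditioned on $F$. Each tuple of a remaining family has an entry $v$ with $\nu(N[v])\geq\delta$. Put
\[
V_{a,i}=\{R(i) : R\in\cR_a,\ \nu(N[R(i)])\geq\delta\}.
\]
By (ii), each remaining $a$ has an $i$ such that $V_{a,i}\not\subseteq N[Y]$ for all $Y\subseteq F$ with $|Y|\leq c'$. Keep $2(z+1)N^z$ indices $a$ with the same $i$.

Draw $y_1,\dots,y_N$ independently from $\nu$, and fix a kept index $a$. For every $c'$-element set $I\subseteq[N]$ choose $v_I\in V_{a,i}$ touching no $y_j$ with $j\in I$, as a function of these $c'$ samples only. By Hoeffding's inequality and the choice of $N$, with probability at least $1/2$ every $v_I$ touches at least $\frac34\delta(N-c')\geq\delta N/2$ of the samples. In that event the $\eps$-net theorem implies that the system
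\[
\bigl\{\{j\in[N] : y_j\in N[v]\} : v\in V_{a,i}\bigr\}
\]
shatters a $z$-element subset of $[N]$.

For some outcome this holds for at least half of the kept indices. Then $z+1$ of them shatter the same subset, say the one indexing $x_1,\dots,x_z$. Choosing one suitable vertex from each of the corresponding sets $V_{a,i}$ gives a zigzag by (i), a contradiction.
\end{proof}

Traps allow us to achieve condition (i). For a family $\cD$, let $\cD^+$ consist of $\cD$ and all components of the sets $V\sm(D\cup D')$ with $D,D'\in\cD$.

\begin{lemma}\label{l-split}
Let $\cD$ be a $k$-trap for $F$. Let $f\colon 2^V\to\mathbb{Z}_{\geq0}$ be monotone and subadditive, with $f(X)\leq 1$ for every $X\in\cD^+$ such that $|X\cap F|\leq k$. If $f(V)\geq 4q$ for an integer $q\geq2$, then there are $D,D'\in\cD_F$ and a partition of $V\sm(D\cup D')$ into non-touching sets $X_1,X_2$ with $f(X_1),f(X_2)\geq q$.
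\end{lemma}

\begin{proof}
Suppose not. Let $D,D'\in\cD_F$ and $U=V\sm(D\cup D')$, so $f(U)\geq 3q$. If every component of $U$ had value below $q$, then a minimal union $X$ of components with $f(X)\geq q$ would satisfy $f(X)<2q$. Then $f(U\sm X)\geq q$, contrary to our assumption.

So $U$ has a component $A(D,D')$ of value at least $q$, and the rest of $U$ has value below $q$. As $q\geq2$, this component has more than $k$ vertices of $F$. Since $f(V\sm A(D,D'))\leq q+1$ and $2q+2<4q$, any two sets of the form $A(D,D')$ intersect.

The supersets of these sets form an escape. Indeed, (E1) and (E2) are clear. In (E3), if $S\subseteq D$ and $S'\subseteq D'$, then $A(D,D')$ is connected, meets $A$ and avoids $S\cup S'$, so it lies in a component of $A\sm S'$. This is a contradiction.
\end{proof}

\begin{lemma}\label{l-hit}
For all $h$, $m$ and $k_0$ there is a constant $k_1$ with the following property. Let $W_1,\dots,W_h\subseteq V$, and let $\cD_i$ be a $k_0$-trap in $G[W_i]$ for all $d$-shallow subsets of $W_i$. From these data we can compute in polynomial time a family $\cK$ such that, for every $d$-shallow $F$ and every $\cR\subseteq W_1\times\dots\times W_h$, one of the following holds:
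\begin{enumerate}
\item[(a)] some $K\in\cK$ with $|K\cap F|\leq k_1$ contains an entry of every tuple of $\cR$;
\item[(b)] for some $F'\subseteq F$ with $|F\sm F'|\leq k_1$, there is an $F'$-scattered sequence of $m$ tuples from $\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $M$ and $c$ from Lemma~\ref{l-colour}. Put $C=4^{hM^2}(c+2)$, $r=(hd+1)C$ and $k_1=r(k_0+d)$. Let $\cK$ consist of all sets
\[
D_1\cup\dots\cup D_r\cup\{v : |N[v]\cap Y|>d\},
\]
where $|Y|\leq r$ and each $D_j$ is a singleton or belongs to some $\cD_i^+$ (formed in $G[W_i]$).

Fix $F'\subseteq F$. A \emph{blocker} is a singleton, a member of some $\cD_i^+$ with at most $k_0$ vertices of $F$, or a set $N[x]$ with \emph{centre} $x\in F'$. For $\cR'\subseteq\cR$, let $\rho(\cR')$ be the least number of blockers whose union contains an entry of every tuple of $\cR'$.

We first show that if $\rho(\cR)\geq C$, then an $F'$-scattered sequence of $m$ tuples exists. Start with $\cR_1=\dots=\cR_M=\cR$ and process each triple $(a,b,i)$ with $a<b$ and $i\in[h]$ as follows. Suppose that currently $\rho(\cR_a),\rho(\cR_b)\geq 4q$ with $q\geq 2$. For $X\subseteq W_i$ put $f_a(X)=\rho(\{R\in\cR_a : R(i)\in X\})$, and define $f_b$ likewise. Lemma~\ref{l-split}, applied to $f_a$ in $G[W_i]$, gives non-touching sets $X_1,X_2$ with $f_a(X_1),f_a(X_2)\geq q$. They cover $W_i$ together with two blockers. So $f_b(X_1)+f_b(X_2)\geq4q-2$, and we may assume that $f_b(X_2)\geq q$. We keep in $\cR_a$ only the tuples with $R(i)\in X_1$, and in $\cR_b$ only those with $R(i)\in X_2$.

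Each of the at most $hM^2$ steps divides our common lower bound on $\rho$ by $4$. So in the end $\rho(\cR_a)>c$ for all $a$, and Lemma~\ref{l-colour} applies with $F'$ in place of $F$.

Now suppose that (b) fails. For $l=1,\dots,hd+1$, put $F'=F\sm(Y_1\cup\dots\cup Y_{l-1})$, choose fewer than $C$ blockers whose union contains an entry of every tuple, and let $Y_l$ be the set of centres used. Let $Y=\bigcup_l Y_l$. Let $K\in\cK$ be the union of $\{v : |N[v]\cap Y|>d\}$ and all chosen blockers of the first two kinds.

A tuple avoiding these blockers touches each of the $hd+1$ disjoint sets $Y_l$, so one of its entries touches more than $d$ vertices of $Y$. A vertex of $F$ touching more than $d$ vertices of $Y$ is an ancestor of one of them, so there are at most $d|Y|$ such vertices. Hence $K$ satisfies (a).
\end{proof}

\subsection{The Algorithm}

We prove the first statement of Theorem~\ref{t-union} by induction on $s$. Let $h=|V(H_1)|$ and $H'=H_2+\dots+H_s$. A \emph{copy} is a set that induces $H_1$. If $G$ has no copy, in particular if $s=1$, we return $\{V\}$. So assume that a copy exists. By hypothesis we can compute traps in simple sets, so Lemma~\ref{l-hit} applies to them.

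\medskip\noindent
\textbf{Outline.} In the \emph{Covering Phase} we compute a family $\cW_1$ of simple sets such that boundedly many of them cover all but boundedly many vertices of $F$. In the \emph{Merging Phase} we replace these by a single simple set.

\medskip\noindent
\textbf{Covering Phase.} This phase has three steps.

\smallskip\noindent
\textbf{Step 1.} For each copy $Q$, the graph $G-N[Q]$ is $H'$-free. Let $\cW_0$ be the union of the families obtained for these graphs by induction. For some constant $k'$ we have:
\begin{equation}\label{e-w0}
\text{if a $d$-shallow set $X$ does not touch some copy, then } |X\sm W|\leq k' \text{ for some } W\in\cW_0.
\end{equation}

\noindent
\textbf{Step 2.} For each $W\in\cW_0$, apply Lemma~\ref{l-hit} to the single set $W$ (so tuples have length one) with $m=2$. Let $\cK_W$ be the resulting family and $k_1$ the constant. Put
\[
\cU=\{(W\sm K)\cup Z : W\in\cW_0,\ K\in\cK_W,\ |Z|\leq k'+k_1+1\}.
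\]

\noindent
\textbf{Step 3.} Fix an ordering of $V$. For all $U_1,\dots,U_t\in\cU$ and all initial segments $I_1,\dots,I_t$ of $V$, put $V_1=V$, $B_1=U_1$ and
\[
B_j'=B_j\cap I_j,\qquad V_{j+1}=V_j\sm N[B_j'],\qquad B_{j+1}=U_{j+1}\cap V_j\cap N[B_j'].
\]
Let $\cW_1$ consist of $\cW_0$ and all simple sets of the form $V\sm N[B_j]$ with $j\leq t$.

\medskip
These steps take polynomial time. Fix a $d$-shallow set $F$. For $X\subseteq F$, let $\cost(X)$ be the least number of sets needed to cover $X$, each being a singleton or a member of $\cW_1$. This function is monotone and subadditive. For $F'\subseteq F$, a vertex $v$ is \emph{$(F',\tau)$-universal} if $\cost(F'\sm N[v])\leq\tau$. Put
\[
c_0=k'+d\qquad\text{and}\qquad g(\tau)=(d+1)(\tau+2)+k_1.
\]

\begin{claim}\label{cl-univ}
Let $F',X\subseteq F$ and $\tau\geq0$, with $\cost(F')\geq g(\tau)$ and $\cost(X)>c_0$. Then some $U\in\cU$ has no $(F',\tau)$-universal vertex and is such that $U\cap X$ touches every copy.
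\end{claim}

\begin{proof}
Any $d$ universal vertices are all touched by at least $g(\tau)-d\tau\geq2d$ vertices of $F'$. As $G[F]$ has no $K_{d,d}$, fewer than $d$ vertices of $F$ are universal. Deleting them from $X$ leaves a set of cost at least $k'+2$, which touches every copy by~\eqref{e-w0}. Let $X'$ be a minimal subset of it that touches every copy. Applying~\eqref{e-w0} to $X'$ minus one vertex gives $W\in\cW_0$ with $|X'\sm W|\leq k'+1$.

Apply Lemma~\ref{l-hit} to $F$ and the set of universal vertices of $W$. Outcome (b) gives two universal vertices, possibly equal, such that at most $k_1$ vertices of $F$ touch both. Then $\cost(F')\leq2\tau+k_1<g(\tau)$, a contradiction. So some $K\in\cK_W$ with $|K\cap F|\leq k_1$ contains all universal vertices of $W$. We take $U=(W\sm K)\cup X'$.
\end{proof}

The proof of the next claim grows a path in the manner of Gy\'arf\'as~\cite{Gy} and of Bousquet, Lagoutte and Thomass\'e~\cite{BLT15}, with cost in place of cardinality. Put $\tau_{t+1}=0$ and $\tau_j=g(\tau_{j+1})+c_0$ for $j=t,\dots,1$.

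\begin{claim}\label{cl-cover}
$\cost(F)<g(\tau_1)$.
\end{claim}

\begin{proof}
Suppose not. We choose the sets in Step~3 so that, for each $j\leq t$ and $F_j=F\cap V_j$:
\begin{itemize}
\item $\cost(F_j)\geq g(\tau_j)$,
\item $B_j$ touches every copy, and
\item $B_j$ has no $(F_j,\tau_j)$-universal vertex.
\end{itemize}
For $j=1$ we obtain $U_1$ from Claim~\ref{cl-univ} with $F'=X=F$.

Assume that these conditions hold for $j$. The set $V\sm N[B_j]$ contains no copy, so it belongs to $\cW_1$. Thus $\cost(F_j\cap N[B_j])\geq g(\tau_j)-1>c_0$. Let $I_j$ be the shortest initial segment for which $X=F_j\cap N[B'_j]$ has cost above $c_0$, and let $v$ be the last vertex of $B_j'$. Then
\[
F_j\sm N[v]\subseteq F_{j+1}\cup\bigl(F_j\cap N[B_j'\sm\{v\}]\bigr).
\]
As $v$ is not universal, $\cost(F_{j+1})>\tau_j-c_0=g(\tau_{j+1})$. If $j<t$, we take $U_{j+1}$ from Claim~\ref{cl-univ} for $F_{j+1}$, $X$ and $\tau_{j+1}$. Since $U_{j+1}\cap X\subseteq B_{j+1}\subseteq U_{j+1}$, the conditions hold for $j+1$.

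Now pick $v_t\in B_t'$ and, for $j=t-1,\dots,1$, pick $v_j\in B_j'$ touching $v_{j+1}$. For $l\geq j+2$ we have $v_l\in V_{l-1}\subseteq V_{j+1}$, so $v_l$ does not touch $v_j$. By Lemma~\ref{l-chain}, $G$ has an induced $P_t$, a contradiction.
\end{proof}

\noindent
\textbf{Merging Phase.} Let $p=g(\tau_1)$. By Claim~\ref{cl-cover} there are $W^1,\dots,W^p\in\cW_1$ whose union $W$ misses at most $p$ vertices of $F$. For each map $\sigma\colon[h]\to[p]$, let $\cR_\sigma$ consist of the tuples in $W^{\sigma(1)}\times\dots\times W^{\sigma(h)}$ whose entries form a copy. We apply Lemma~\ref{l-hit} to each $\cR_\sigma$ with $m=h|V(H')|+1$.

Suppose that outcome (a) holds for every $\sigma$, with a set $K_\sigma$. Then $W\sm\bigcup_\sigma K_\sigma$ contains no copy, so it is simple, and it misses boundedly many vertices of $F$.

Otherwise, outcome (b) gives a set $F'$ and copies $Q_1,\dots,Q_m$. Let $V'$ be the set of vertices that touch at most $h$ of these copies, so $F'\subseteq V'$. An induced $H'$ in $G[V']$ would touch fewer than $m$ of the copies, and would form an induced $H$ with an untouched one. So $G[V']$ is $H'$-free. The family obtained for $G[V']$ by induction has a member that misses at most $k'$ vertices of $F'$.

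There are polynomially many choices of the sets $W^i$, $K_\sigma$ and $Q_l$. We try them all and let $\cW$ consist of all simple sets obtained in either way. This proves the first statement of Theorem~\ref{t-union}.

For the second statement, compute a $k_0$-trap $\cD_W$ in $G[W]$ for each $W\in\cW$, where $k_0$ is a constant. Let $\cD$ consist of $\emptyset$ and all sets $D\cup(V\sm W)$ with $W\in\cW$ and $D\in\cD_W$. Suppose that $\cE$ is an escape for $F$, $\cD$ and $k+k_0$, and choose $W\in\cW$ with $|F\sm W|\leq k$. If $S$ is removable in $G[W]$, then $S\cup(V\sm W)$ is removable in $G$. Hence the members of $\cE$ contained in $W$ form an escape for $F\cap W$ in $G[W]$, a contradiction. This proves Theorem~\ref{t-union}.

Finally, $sP_6$-free graphs are $P_{7s}$-free, so they have small traps by Lemma~\ref{l-p6} and Theorem~\ref{t-union}. Theorem~\ref{t-main} now follows from Lemma~\ref{l-dp}.

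\section{The Proof of Theorem~\ref{t-long}}\label{s-long}

Every linear forest is an induced subgraph of a path, so we may assume that $H=P_t$. Let $G$ be $P_t$-free and let $F$ be $d$-shallow. We prove both parts together; they differ only in the length of the samples in Lemma~\ref{l-sample}.

Two ingredients have precedents. Bousquet, Lagoutte and Thomass\'e~\cite{BLT14} combined LP duality with VC-dimension to separate cliques from independent sets when a split graph is forbidden. Applying a hitting-versus-packing dichotomy to the sets that dominate balanced separators is an idea found in the work of Hajebi and Spirkl~\cite{HS}; see also~\cite{CR}.

\subsection{Structural Lemmas}

\begin{lemma}\label{l-sample}
Fix $h$ and $\eta>0$. There is an integer $m^*=O(\log n)$, independent of $F$, such that the following hold.
\begin{enumerate}
\item[(i)] For every distribution on sets of at most $h$ vertices, there is a sequence of at most $m^*$ sets from its support such that, for each $x\in F$, the fraction of terms touching $x$ differs by less than $\eta$ from the probability of touching $x$.
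\item[(ii)] For every distribution on $F$, there is a sequence of at most $m^*$ vertices with the same property for each $x\in V$.
\end{enumerate}
If $G$ is also $J$-free for a fixed split graph $J$, then $m^*$ can be taken to be a constant.
\end{lemma}

\begin{proof}
The logarithmic bound follows from Hoeffding's inequality and a union bound over $x$.

Now let $G$ be $J$-free. Set systems of bounded VC-dimension have $\eta$-approximations of bounded size. Moreover, the VC-dimension stays bounded under dualizing, under taking unions of at most $h$ sets, and under merging $d$ systems~\cite{Ma}. So it suffices to bound the VC-dimension of $\{N[x] : x\in I\}$ for an independent set $I$.

Let $q=\max\{t,|V(J)|,4\}$. By Ramsey's theorem, a large shattered set contains a clique or independent set $U$ of size $2q$. Let $U_1\subseteq U$ have size $q$. Each subset of $U_1$ equals $N[x]\cap U_1$ for at least $2^q-2q\geq q$ vertices $x\in I\sm U$. Hence $G$ has an induced $J$ if $U$ is a clique, and an induced $P_t$ if $U$ is independent.
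\end{proof}

We fix the constants
\[
h=2t,\quad \theta=\frac1{8t},\quad \eps=\frac{\theta}{2t^2},\quad c=\Bigl\lceil\frac{8dh}{\eps}\Bigr\rceil,\quad c^*=\frac{c+1}{\theta},\quad b=42c^*,
\]
and take $m^*$ from Lemma~\ref{l-sample} with $\eta=\min\{\eps/2,\,d/(8b)\}$. For a sequence $\bR$ of $m$ sets of size at most $h$, where $1\leq m\leq m^*$, we define the \emph{threshold set}
\[
\Thr(\bR,\gamma)=\{v\in V : v\text{ touches at least }\gamma m\text{ terms of }\bR\}.
\]
There are $n^{O(m^*)}$ threshold sets.

A \emph{load} on $F'\subseteq F$ is a function $\nu\colon V\to[0,1]$ that vanishes outside $F'$. We write $\nu(X)=\sum_{v\in X}\nu(v)$ and $\|\nu\|=\nu(V)$, and $\nu\vee\nu'$ for the pointwise maximum. Put
\[
K(\nu)=\{v\in V : 2d\,\nu(v)+\nu(N(v))\geq2d\}.
\]
This set grows with $\nu$ and contains every $v$ with $\nu(v)=1$.

\begin{lemma}\label{l-load}
If $\nu$ is a load on $F$ with $\|\nu\|\leq b$, then $K(\nu)$ is contained in a set that has at most $10\|\nu\|$ vertices of $F$ and is the union of a threshold set and at most $8b$ further vertices.
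\end{lemma}

\begin{proof}
We may assume that $\nu\neq0$. The set $Z=\{v : \nu(v)\geq1/8\}$ has at most $8\|\nu\|$ vertices, and each $v\in K(\nu)\sm Z$ satisfies $\nu(N[v])\geq 7d/4$. Lemma~\ref{l-sample}(ii), applied to $\nu/\|\nu\|$, estimates all values $\nu(N[v])$ with error less than $d/8$. The vertices with estimate at least $13d/8$ form a threshold set that contains $K(\nu)\sm Z$.

Each $x\in F$ in this threshold set satisfies $\nu(N[x])\geq 3d/2$. Its ancestors have total load at most $d$, so its descendants have total load at least $d/2$. As each vertex has at most $d$ ancestors, there are at most $2\|\nu\|$ such vertices $x$.
\end{proof}

\begin{lemma}\label{l-minimax}
Let $F'\subseteq F$ and let $\cR$ be a family of sets of size at most $h$. Suppose that for each load $\nu$ on $F'$ with $\|\nu\|\leq c$, some member of $\cR$ avoids $K(\nu)$. Then some sequence $\bR$ of at most $m^*$ members of $\cR$ satisfies $|\Thr(\bR,\eps)\cap F'|\leq c$.
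\end{lemma}

\begin{proof}
If $R\in\cR$ avoids $K(\nu)$, then $\nu(N[R])\leq2dh$. The loads in question form a polytope. So by the minimax theorem there is a distribution on $\cR$ under which the expectation of $\nu(N[R])$ is at most $2dh$ for all these loads. Fewer than $c$ vertices of $F'$ touch a random $R$ with probability at least $\eps/2$, since the indicator function of $c$ such vertices would give expectation at least $c\eps/2>2dh$. Now apply Lemma~\ref{l-sample}(i).
\end{proof}

We also need the Gy\'arf\'as path argument.

\begin{lemma}[\cite{Gy}; see \cite{CPPT}]\label{l-gy}
Every connected graph with nonnegative vertex weights has an induced path $P$ such that each component left after deleting $N[P]$ has at most half of the total weight.
\end{lemma}

\subsection{The Algorithm}

Let $\cD$ consist of all unions of at most $3t$ threshold sets and at most $16tb$ further vertices, and let $k=tc+20tb$. The algorithm lists $\cD$ and applies Lemma~\ref{l-dp}. This takes time $n^{O(m^*)}$, which gives both bounds of Theorem~\ref{t-long}. It remains to prove that $\cD$ is a $k$-trap for $F$.

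Suppose that $\cE$ is an escape. For $j=0,\dots,t$ we construct sets $W_j$, $B_j$, $L_j$ and $A_j$ such that:
\begin{enumerate}
\item[(P1)] $A_j\in\cE$ is a component of $W_j\sm L_j$, and $|F\cap W_j\cap L_j|\leq c$;
\item[(P2)] for each load $\nu'$ on $F\cap W_j$ with $\|\nu'\|\leq c+1$, every component of $W_j\sm K(\nu')$ that belongs to $\cE$ and meets $A_j$ also meets $B_j$.
\end{enumerate}
We start with $W_0=B_0=V$, $L_0=\emptyset$ and a component $A_0$ given by (E2). Stage $j$ produces a load $\mu_j$ with $\|\mu_j\|\leq b$ and a sequence $\bR_{j+1}$ of connected subsets of $W_j$, each of size at most $h$ and meeting $B_j$. It then sets
\[
W_{j+1}=W_j\sm\bigl(L_j\cup K(\mu_j)\bigr),\qquad B_{j+1}=\Thr(\bR_{j+1},\theta),\qquad L_{j+1}=\Thr(\bR_{j+1},\eps).
\]
Note that $B_{j+1}\subseteq L_{j+1}$. We will ensure that $|F\cap W_j\cap L_{j+1}|\leq c$.

All uses of (E3) below are legitimate, for the following reason. Each set playing the role of $S$ or $S'$ lies in the union of the sets $L_i$ defined so far, the sets $K(\mu_i)$ of earlier stages, and at most three further sets $K(\nu)$ with $\|\nu\|\leq b$. Enlarge each of these at most $2t$ sets $K(\cdot)$ by Lemma~\ref{l-load}. The union then belongs to $\cD$. Each enlarged set contributes at most $10b$ vertices of $F$. Each $L_{i+1}$ contributes at most $c$ new ones, as $V\sm W_i$ is covered by earlier sets. So the union belongs to $\cD_F$.

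We now describe stage $j<t$. Write $U=W_j\sm L_j$. All loads in this stage are on $F\cap W_j$.

\medskip\noindent
\textbf{Step 1. An extremal choice.}
Choose a load $\nu$ with $\|\nu\|\leq b$ and a component $A\in\cE$ of $U\sm K(\nu)$ with $A\subseteq A_j$, such that $|A|$ is minimum. The zero load and $A_j$ show that a choice exists. By (E1) we can fix $a\in A\cap F$.

\begin{claim}\label{cl-min}
If $\|\mu\|\leq b$ and $S\subseteq K(\mu)$, then no component of $U\sm S$ that belongs to $\cE$ is contained in $A\sm\{a\}$.
\end{claim}

\begin{proof}
If $X$ were such a component, then by (E3) some component of $X\sm K(\mu)$ would belong to $\cE$. It would be a component of $U\sm K(\mu)$ inside $A_j$ that is smaller than $A$.
\end{proof}

The next claim lets us discard the part of $\nu$ that lies beyond a separator.

\begin{claim}\label{cl-forget}
Let $S\subseteq V$, let $X$ be a component of $A\sm S$, and let $M$ be the component of $U\sm S$ containing $X$. Let $\nu_M$ equal $\nu$ on $M\cup S\cup L_j$ and zero elsewhere. Then $X$ is a component of $U\sm(S\cup K(\nu_M))$, and $\|\nu_M\|\leq\nu(M)+|F\cap W_j\cap S|+c$.
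\end{claim}

\begin{proof}
For $v\in M$ we have $N[v]\cap W_j\subseteq M\cup S\cup L_j$. Hence $M\cap K(\nu)=M\cap K(\nu_M)$. As $X$ is a component of $M\sm K(\nu)$, the first statement follows. The second follows from (P1).
\end{proof}

\noindent
\textbf{Step 2. Finding $\bR_{j+1}$.}
Let $\nu'$ be a load with $\|\nu'\|\leq c+1$ and $\nu'(a)=1$. Put $S=K(\nu')$, let $X\in\cE$ be a component of $A\sm S$, and let $M$ be as in Claim~\ref{cl-forget}. If $\nu(M)\leq b/2$, then Claim~\ref{cl-forget} and Lemma~\ref{l-load} give
\[
\|\nu_M\vee\nu'\|\leq b/2+10(c+1)+c+(c+1)\leq b.
\]
As $S\cup K(\nu_M)\subseteq K(\nu_M\vee\nu')$ and $a\in S$, the set $X$ then contradicts Claim~\ref{cl-min}. So $\nu(M)>b/2$, and all other components of $U\sm S$ have load less than $b/2$.

Take a path $P$ from Lemma~\ref{l-gy} for $G[M]$ and $\nu$. By (P2), the component of $W_j\sm K(\nu')$ containing $M$ meets $B_j$. Let $R(\nu')$ consist of $P$ and a shortest path from $P$ to $B_j$ in that component. Then $R(\nu')$ is a connected subset of $W_j\sm K(\nu')$, has at most $2t$ vertices and meets $B_j$. Moreover,
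\begin{equation}\label{e-half}
\nu(C)\leq b/2\quad\text{for every component $C$ of } U\sm\bigl(K(\nu')\cup N[R(\nu')]\bigr).
\end{equation}

Any load of total value at most $c$ becomes an admissible $\nu'$ when its value at $a$ is raised to $1$. So Lemma~\ref{l-minimax} applies to $F\cap W_j$ and the family of all sets $R(\nu')$. It gives $\bR_{j+1}=(R(\nu_1),\dots,R(\nu_m))$ with $|F\cap W_j\cap L_{j+1}|\leq c$.

\medskip\noindent
\textbf{Step 3. A balanced separator.}
Put
\[
\nu^*=\min\Bigl\{1,\ \frac{\nu_1+\dots+\nu_m}{\theta m}\Bigr\}\qquad\text{and}\qquad S^*=K(\nu^*)\cup B_{j+1}.
\]
Then $\|\nu^*\|\leq c^*$ and $a\in S^*$.

\begin{claim}\label{cl-bal}
Every component $M$ of $U\sm S^*$ satisfies $\nu(M)\leq2b/3$.
\end{claim}

\begin{proof}
Suppose that $v\in K(\nu_i)$ for at least $\theta m$ indices $i$. The average of these loads is at most $\nu^*$, and the inequality defining $K(\cdot)$ is linear, so $v\in K(\nu^*)$. Hence each vertex outside $S^*$ lies in $K(\nu_i)\cup N[R(\nu_i)]$ for fewer than $2\theta m$ indices.

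Fix $x\in M$. Each $y\in M$ is joined to $x$ by a path in $M$ with fewer than $t$ vertices. This path avoids $K(\nu_i)\cup N[R(\nu_i)]$ for at least $(1-2t\theta)m=3m/4$ indices. By averaging, for some $i$ the component of $U\sm(K(\nu_i)\cup N[R(\nu_i)])$ containing $x$ has load at least $\frac34\nu(M)$. Now use~\eqref{e-half}.
\end{proof}

\noindent
\textbf{Step 4. Finding $\mu_j$ and $A_{j+1}$.}
Let $X\in\cE$ be a component of $A\sm S^*$, and let $M$ and $\nu_M$ be as in Claim~\ref{cl-forget} for $S=S^*$. Put $\mu_j=\nu_M\vee\nu^*$. By Claims~\ref{cl-forget} and~\ref{cl-bal},
\[
\|\mu_j\|\leq 2b/3+(10c^*+c)+c+c^*\leq b-(c+1).
\]
By Claim~\ref{cl-forget}, $X$ is a component of $U\sm(S^*\cup K(\nu_M))$, which is a superset of $W_{j+1}\sm B_{j+1}$. Therefore
\begin{equation}\label{e-stay}
\text{every connected subset of } W_{j+1}\sm B_{j+1}\text{ that meets $X$ is contained in } X.
\end{equation}

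Let $A_{j+1}\in\cE$ be a component of $X\sm(K(\mu_j)\cup L_{j+1})$. By~\eqref{e-stay} it is a component of $W_{j+1}\sm L_{j+1}$, so (P1) holds for $j+1$.

Suppose that (P2) fails for $j+1$ and a load $\nu'$. Then some component $M'\in\cE$ of $U\sm(K(\mu_j)\cup K(\nu'))$ meets $A_{j+1}$ and avoids $B_{j+1}$. By~\eqref{e-stay}, $M'\subseteq X\subseteq A\sm\{a\}$. This contradicts Claim~\ref{cl-min} for the load $\mu_j\vee\nu'$, and stage $j$ is complete.

\medskip\noindent
\textbf{Obtaining an induced path.}
We choose a term $Q_j$ of $\bR_j$ for $j=t,\dots,1$, starting with an arbitrary $Q_t$. Let $j<t$ and let $m$ be the length of $\bR_j$. As $Q_{j+1}$ meets $B_j$, it touches at least $\theta m$ terms of $\bR_j$. The sets $Q_{j+2},\dots,Q_t$ lie in $W_{j+1}$, so they avoid $L_j$. They have fewer than $2t^2$ vertices in total, and thus touch fewer than $2t^2\eps m=\theta m$ terms. So some term $Q_j$ touches $Q_{j+1}$ and none of $Q_{j+2},\dots,Q_t$.

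By Lemma~\ref{l-chain}, $G$ has an induced $P_t$, a contradiction. This proves Theorem~\ref{t-long}.

\section{Odd Cycle Transversal on $H$-Free Graphs}\label{s-oct}

We now prove Corollary~\ref{c-oct}. The algorithm is that of Galby et al.~\cite{GLMN}, with their family of quasipolynomial size replaced by one of polynomial size. We include their perfection argument, in our own words, for completeness.

Let $G$ be $sP_4$-free, and hence $P_{5s}$-free. By Lemma~\ref{l-p6} we may apply Theorem~\ref{t-union} with $H=sP_4$ and $d=1$. Consider all sets $(W\sm N[Z])\cup Z$, where $W\in\cW$ and $Z$ is an independent set of size at most $k$. Each of them induces a $P_4$-free graph, and each independent set of $G$ lies in one of them.

For two such sets $A_1,A_2$, let $G'$ be obtained from disjoint copies of $G[A_1]$ and $G[A_2]$ by joining the two copies of each vertex of $A_1\cap A_2$ with a \emph{cross edge}. The independent sets of $G'$ correspond to pairs of disjoint independent subsets of $A_1$ and $A_2$.

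The graph $G'$ is perfect. Indeed, an induced cycle of length at least $5$ must use cross edges, and deleting them leaves an even number of paths with two or three vertices each. A two-vertex path would give a chord between the other copies of its vertices. So all these paths have three vertices, and the cycle is even. In the complement of a cycle of length at least $7$, every edge lies in a triangle. No cross edge does, so such an induced subgraph would lie in $G[A_1]$ or $G[A_2]$, although it contains an induced $P_4$. Perfection follows from the strong perfect graph theorem~\cite{CRST}.

Hence a maximum-weight independent set of $G'$ can be found in polynomial time~\cite{GLS}. The best one over all pairs $A_1,A_2$ gives a maximum-weight induced bipartite subgraph of $G$.

The case $H\ssi sP_1+P_5$ is due to Henderson et al.~\cite{HSSW}. Any other graph $H$ either is not a linear forest or contains an induced $P_6$ or $P_2+P_5$, and then the problem is \NP-complete~\cite{CHJMP,DFJPPR}. This proves Corollary~\ref{c-oct}.

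\section{Conclusions}

We showed that \MS\ is polynomial-time solvable on $H$-free graphs whenever $H$ is a linear forest that does not contain $P_7$. The two proofs also combine. Section~\ref{s-long} gives small traps for $(P_t,J)$-free graphs. So by Theorem~\ref{t-union}, the problem is polynomial-time solvable on $(P_t,H)$-free graphs whenever each component of $H$ is a split graph or a path on at most six vertices.

We have not proved the conjecture that the problem is polynomial-time solvable on $P_t$-free graphs for every $t$, and the case $t=7$ remains open. In Section~\ref{s-long}, the only source of superpolynomial running time is the sample length in Lemma~\ref{l-sample}. That lemma fails for samples of constant length already in split graphs, so a further idea is needed. Do $P_t$-free graphs have small traps? By Theorem~\ref{t-union}, a positive answer for some $t$ would extend to $sP_t$-free graphs for every $s$.

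\end{document}
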